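# Missingness at random without fine-tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Missingness at random (MAR) can hold because of how the data are generated, or by numerical coincidence. Existing graphical characterizations exclude coincidence through faithfulness and no-cancellation assumptions, which can fail at every parameter value of a simple model. We instead call a property of a structural causal model *stable* if it survives small changes to the error distributions. For arbitrary models, allowing latent confounding, determinism and continuous variables, we give necessary and sufficient conditions for MAR to be stable and for a MAR-assuming analysis to recover the joint law stably. When a condition fails, the corresponding property fails for generic error distributions.

We then determine what stable models can generate. Their observed-data laws are exactly those produced by an independent random partition of the sample space into possible records. Thus, although MAR alone is untestable, the stable validity of a MAR-assuming analysis is testable. For categorical data in which every complete record can occur, we obtain all of its testable implications, which are Bell-type inequalities. Three binary variables can violate them. For such data, a MAR-assuming analysis is generically inconsistent in *every* causal model that could have produced the data.

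Finally, we consider Robins and Gill's contention that plausible MAR processes are sequential. For stable MAR, we prove this under positivity conditions and show that it fails without them.

## 1. Introduction

The missingness-at-random (MAR) assumption requires the probability of each missingness pattern to depend only on the values that the pattern reveals [1, 2]. It is the usual justification for multiple imputation and ignorable likelihood. Categorical data cannot refute it, because every observed-data law has a MAR explanation [3]. Its credibility therefore rests on whether a plausible causal process could produce it.

Robins and Gill [4] raised this question in 1997. They argued that the plausible processes are those that reveal variables one at a time, called *randomized monotone missingness* (RMM). They also showed that some MAR mechanisms are not RMM. Whether other causal processes, perhaps with elaborate latent structure, could produce the remaining mechanisms was left to judgment.

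Mathur et al. [5] recently studied the question in structural causal models (SCMs). Under context-specific faithfulness and an intersection property, they showed that MAR is equivalent to the absence of certain paths in context-pruned graphs. Under a no-cancellation assumption, they showed that a MAR-assuming analysis is correct exactly when MAR holds. These assumptions exclude more than coincidences: faithfulness and no-cancellation can each fail under every error distribution of a two-variable model (Examples 1 and 2). The path criterion also does not say which MAR distributions have a causal explanation at all.

This paper characterizes both the models and the distributions, without those assumptions. In the spirit of Pearl [6], we call a property *stable* if it survives small changes to the distributions of an SCM's errors. We study stability of MAR and of the weaker property that matters to an analyst, namely that the MAR-assuming analysis returns the right joint law. There are four results.

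1. Each kind of stability has an exact criterion, valid in every SCM (Theorem 1).
2. Either kind forces the observed data to look as though the sample space had been partitioned at random, independently of the data, and the cell containing the data had been reported (Theorem 2). No latent structure enlarges this class.
3. For categorical data, this restriction is equivalent to explicit inequalities, and to a single identity between graph entropies (Theorem 3). The inequalities can fail with three binary variables, and by an exponential factor with many variables.
4. Under positivity conditions, stable MAR implies RMM (Theorem 4).

The closest earlier result is due to Jaeger [7], who obtained random partitions for finite data coarsened by a robust procedure whose random inputs are independent of the data. Theorem 2 allows the data and their missingness to share arbitrary latent causes, and it does not require MAR to hold. Its proof rests on a general fact (Lemma S2): any stable linear identity among conditional expectations holds *pathwise* under a suitable coupling.

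Section 2 gives definitions. Section 3 characterizes stable models, Section 4 derives their testable implications, and Section 5 treats sequential mechanisms. Longer proofs appear in the Supplement.

## 2. Preliminaries

### 2.1 Notation and models

Let $S=(S_1,\dots,S_n)$ be the variables in the analysis, including any auxiliaries. We call their joint law $p$ the *target law*. Let $R_j=1$ if $S_j$ is observed and $R_j=0$ otherwise; a complete variable has $R_j\equiv1$. For a pattern $r\in\{0,1\}^n$, write $S^{(r)}=(S_j:r_j=1)$. The complete-case pattern is $\mathbf 1$, and the *observed-data law* is the law of $(R,S^{(R)})$. All spaces are standard Borel, and "almost every $s$" refers to $p$.

An SCM is built on a finite directed acyclic graph whose nodes are the $S_j$, the $R_j$ and any latent variables. Each node is a measurable function of its parents and its own error. The errors $\epsilon=(\epsilon_1,\dots,\epsilon_m)$ are independent, with joint law $\mu$ on $\Omega=\Omega_1\times\dots\times\Omega_m$. Solving the equations gives $S=S(\epsilon)$ and $R=R(\epsilon)$. The equations may contain any determinism or context-specific irrelevance.

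### 2.2 MAR and correctness

Put $\pi_r(s^{(r)}):=\Pr(R=r\mid S^{(r)}=s^{(r)})$.

**Definition 1 (MAR and correctness).** *MAR* holds if $\Pr(R=r\mid S)=\pi_r(S^{(r)})$ almost surely for every $r$. The MAR-assuming analysis is *correct* if some MAR law has the same observed-data law and the same target law as the model.

When the MAR law fitting the observed data is unique, correctness means that its marginal for $S$ equals $p$. Correctness is known to be equivalent to

$$\sum_r\pi_r(S^{(r)})=1\quad\text{almost surely.}\tag{1}$$

Indeed, the observed-data law and $p$ together determine each $\pi_r$, so these functions must be the mechanism of any matching MAR law. They form a mechanism precisely when (1) holds. Condition (1) is due to Kano; see [8, Theorem 1], where it is called *completion-invariant missingness*, and also [5]. MAR implies correctness.

### 2.3 Stability

A *perturbation* is a tuple $h=(h_1,\dots,h_m)$ of positive measurable functions on $\Omega_1,\dots,\Omega_m$ with bounded logarithms. The distance between perturbations is $\max_i\sup|\log h_i-\log h_i'|$. For a law $\kappa$ on $\Omega$, let $\kappa^h$ have density proportional to $\prod_i h_i(e_i)$ with respect to $\kappa$.

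Replacing $\mu$ by $\mu^h$ changes the distribution of each error. It preserves their independence, the structural equations and all null sets. In particular, it preserves every deterministic relation and every context-specific irrelevance.

**Definition 2 (Stability).** A property of an SCM is *stable* if it holds under $\mu^h$ for all $h$ in some neighborhood of $h\equiv1$. A property that holds but is not stable is *fine-tuned*.

### 2.4 Blocks and block couplings

Conditioning on data makes some errors dependent and leaves others independent. Every law $\kappa$ on $\Omega$ has a unique finest factorization $\kappa=\nu_1\otimes\dots\otimes\nu_k$ over a partition $J_1,\dots,J_k$ of the error indices (Lemma S1). We call the pairs $(J_l,\nu_l)$ the *blocks* of $\kappa$. Two laws *share* a block if both its index set and its distribution coincide.

**Definition 3 (Block coupling).** A *block coupling* of finitely many laws $\kappa_a$ is a family of random elements $\omega_a\sim\kappa_a$ that take equal values on shared blocks. The *independent block coupling* draws each distinct block once, independently, and assembles every $\omega_a$ from these draws.

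## 3. Conditions for stable MAR and stable correctness

Fix a value $s$. For each pattern $r$, let $\kappa_r(s^{(r)})$ be the conditional law of $\epsilon$ given $S^{(r)}=s^{(r)}$. Draw $(\omega_r)_r$ from the independent block coupling of these $2^n$ laws. We may think of $\omega_r$ as a hypothetical individual who matches $s$ on the variables that $r$ reveals. Call the pattern $r$ *confirmed* if this individual actually has that pattern, that is, if $R(\omega_r)=r$.

**Theorem 1 (Stability criteria).** *In every SCM:*

1. *MAR is stable if and only if, for almost every $s$, almost surely the pattern $R(\omega_{\mathbf 1})$ is confirmed and no other pattern is.*
2. *Correctness is stable if and only if, for almost every $s$, almost surely exactly one pattern is confirmed.*
3. *If either property is stable, it holds under every perturbation. If it is not stable, the perturbations under which it holds form a closed, nowhere dense set. That set is Lebesgue-null when $\Omega$ is finite.*

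Suppose that each error takes finitely many values, all with positive probability. The blocks of $\kappa_r(s^{(r)})$ then correspond to the finest Cartesian factors of the set $\{e:S^{(r)}(e)=s^{(r)}\}$. "Almost surely" means for every choice of one element from each distinct factor. In this case both criteria are finite checks on the structural equations alone.

**Example 1 (Stable MAR despite a MAR-violating path).** An independent coin selects one of two protocols. In the first, $R_1$ is a coin flip and $R_2$ is $R_1$ times another coin flip. In the second, $R_2=1$ and $R_1$ depends on $S_2$. Each protocol is MAR under any error distributions, so MAR is stable. The graph nevertheless contains $S_2\to R_1\to R_2$, which is a MAR-violating path in the sense of [5]. Their faithfulness assumption therefore fails under every perturbation.

**Example 2 (Stable correctness without MAR).** Take three nondegenerate binary errors. Let $S_1=\epsilon_1$, $S_2=\epsilon_1+\epsilon_2 \pmod 2$, $R_2=\epsilon_3$ and $R_1=\max(\epsilon_2,\epsilon_3)$. MAR fails, because the pattern $00$ occurs only if $S_1=S_2$. However, all the $\omega_r$ share $\epsilon_3$, and $\omega_{10}$ and $\omega_{00}$ also share $\epsilon_2$. If the shared $\epsilon_3$ is $1$, only $11$ is confirmed. Otherwise the shared $\epsilon_2$ confirms exactly one of $10$ and $00$. Correctness is therefore stable, and the no-cancellation assumption of [5] fails under every perturbation. A related distribution appears in [8, Proposition 1].

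We next determine which distributions stable models can generate.

**Definition 4 (Partition mechanism).** A *partition mechanism* for $p$ consists of a random element $U$ independent of $S$ and measurable functions $I_r(s^{(r)},u)\in\{0,1\}$ such that

$$\sum_r I_r(S^{(r)},U)=1\quad\text{almost surely.}$$

It reports the unique pattern $r$ with $I_r(S^{(r)},U)=1$.

For fixed $u$, the sets $\{s':s'^{(r)}=s^{(r)}\}$ with $I_r(s^{(r)},u)=1$ partition the sample space, up to a null set. The analyst learns which cell contains $S$.

**Theorem 2 (Normal form).**

1. *If correctness is stable in an SCM, then some partition mechanism for $p$ satisfies*
$$\Pr\{I_r(s^{(r)},U)=1\}=\pi_r(s^{(r)})$$
*for every $r$ and almost every $s$. This mechanism reproduces the observed-data law. If MAR holds, it reproduces the entire law of $(S,R)$.*
2. *Conversely, the law generated by any target law and any partition mechanism for it arises from an SCM in which MAR is stable.*

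Stable correctness is weaker than stable MAR within a given model, as Example 2 shows. By Theorem 2, the two properties nonetheless permit exactly the same pairs of target law and observed-data law.

### 3.1 Connections to existing literature

For finite data, partition mechanisms are known as *coarsening completely at random*. Jaeger's result [7, Theorem 4.17] is the counterpart of Theorem 2 for MAR procedures with no common causes of data and missingness. Gill and Grünwald [9] showed that every finite coarsening-at-random mechanism can be simulated with uniform multicovers. Their procedure ends with an exactly uniform draw, which they treat as fixed and Definition 2 would perturb.

Garrabrant [10] characterized the conditional independences that hold under all product distributions on a finite space, and Mayer [11] extended this to general spaces. Theorem 1(1) is essentially their criterion applied to MAR, and our use of polynomial factorization follows [10]. Correctness is not a conditional independence: equation (1) adds probabilities that are conditioned on different variables. Lemma S2 handles all linear identities of this kind, and the coupling it provides yields Theorems 2–4.

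## 4. Testable implications

In this section each $S_j$ takes finitely many values, and at least two. A *record* $c=(r,s^{(r)})$ is identified with the set of values of $S$ consistent with it. For example, $0{*}0=\{000,010\}$ for three binary variables. Write $q(c)$ for the probability of this set under a law $q$ of $S$. An observed-data law is a distribution $P$ on the set $\mathcal C$ of records.

Suppose that $P$ is positive on every complete record. The ignorable log-likelihood $\sum_cP(c)\log q(c)$ is then strictly concave and has an interior maximizer $p^*$. By the Lagrange condition, $p^*$ is the only positive law for which $\pi^*(c):=P(c)/p^*(c)$ satisfies

$$\sum_{c\ni s}\pi^*(c)=1\quad\text{for every }s.\tag{2}$$

Thus $(p^*,\pi^*)$ is the unique MAR fit to $P$ [3].

The *compatibility graph* $\Gamma$ has vertex set $\mathcal C$ and joins distinct records that intersect. Let $\bar\Gamma$ be its complement. Let $\mathrm{STAB}(\Gamma)$ be the convex hull of the indicator vectors of independent sets, which here are families of disjoint records. Let $H(P)$ denote Shannon entropy. Körner's graph entropy can be written [12] as

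$$H(\Gamma,P):=\min_{a\in\mathrm{STAB}(\Gamma)}-\sum_cP(c)\log a(c).$$

Finally, let $\mathcal Q$ be the compact set of observed-data laws $Q(c)=q(c)a(c)$, where $q$ is any law of $S$ and $a$ is a mixture of indicator vectors of partitions into records.

**Theorem 3 (Complete testable implications).** *If $P$ is positive on every complete record, the following are equivalent:*

1. *Some SCM with stable MAR generates $P$.*
2. *Some SCM with stable correctness generates $P$.*
3. *For all weights $w(c)\ge0$,*
$$\sum_cw(c)\pi^*(c)\le\max_{\mathcal I}\sum_{c\in\mathcal I}w(c),\tag{3}$$
*where $\mathcal I$ ranges over families of pairwise disjoint records.*
4. $\Delta(P):=H(\Gamma,P)+H(\bar\Gamma,P)-H(P)=0$.

*Moreover, for every $P$, $\Delta(P)=\min_{Q\in\mathcal Q}\mathrm{KL}(P\,\|\,Q)$.*

*Proof.* Statement 1 implies statement 2. Under statement 2, the target law is positive and satisfies equation (1), so $p=p^*$ and $\pi=\pi^*$. By Theorem 2, $\pi^*$ is a mixture of indicator vectors of partitions, which gives statement 3.

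The set $\mathrm{STAB}(\Gamma)$ is closed under decreasing coordinates toward zero, so statement 3 implies $\pi^*\in\mathrm{STAB}(\Gamma)$. Write $\pi^*$ as a mixture of families of disjoint records. Each family covers a given $s$ at most once, and by equation (2) the average coverage is one. Hence every family with positive weight is a partition, and $P\in\mathcal Q$. By Theorem 2(2), $P\in\mathcal Q$ implies statement 1.

It remains to prove the formula for $\Delta$, which makes statement 4 equivalent to $P\in\mathcal Q$. The maximal independent sets of $\Gamma$ are the partitions, since any uncovered point can be added as a complete record. Pairwise intersecting records agree on all shared coordinates and so have a common point. Hence the maximal independent sets of $\bar\Gamma$ are the families $\{c:c\ni s\}$, whose mixtures are the vectors $(q(c))_c$. By monotonicity, each graph entropy is attained on mixtures of maximal independent sets. Now minimize

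$$\mathrm{KL}(P\,\|\,qa)=-H(P)-\sum_cP(c)\log a(c)-\sum_cP(c)\log q(c)$$

separately over $a$ and $q$. ∎

### 4.1 Data with no stable explanation

**Corollary 1 (Violations).** *Let $k\ge1$ and $(2/\sqrt5)^k<\eta<1$. On $3k$ binary variables there is a MAR mechanism with complete-case probability at least $1-\eta$ at every $s$ that violates an inequality (3) by the factor $\eta(\sqrt5/2)^k$. Under any positive target law, its observed-data law is generated by no SCM with stable correctness.*

*Proof.* For $k=1$, consider the five records

$$0{*}0,\qquad 00{*},\qquad {*}01,\qquad 1{*}{*},\qquad {*}1{*}.$$

Two of them intersect exactly when they are cyclically consecutive in this list. They therefore induce a pentagon in $\Gamma$, and no point lies in more than two of them.

For general $k$, take the $5^k$ concatenations of these records. No point lies in more than $2^k$ of them. Give each of them mechanism probability $\eta2^{-k}$, and assign the remaining probability at each $s$ to its complete record. This is a MAR mechanism, and by uniqueness it equals $\pi^*$.

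The concatenations induce the $k$-fold strong product of the pentagon. By Lovász's theorem [13], its independent sets have size at most $5^{k/2}$. With unit weights on these records, the left side of (3) is $\eta(5/2)^k$ and the right side is at most $5^{k/2}$. ∎

Table 1 shows the case $k=1$, $\eta=0.9$, with uniform $p$. A MAR model fits these data perfectly. However, the five fitted probabilities sum to $2.25$, whereas at most two of the five records are disjoint. In every SCM generating this table, the MAR-assuming analysis is either wrong already or becomes wrong under a generic, arbitrarily small perturbation.

| Records | $160\,P(c)$ for each | $\pi^*(c)$ |
|---|---|---|
| $0{*}0,\ 00{*},\ {*}01$ | 18 | 0.45 |
| $1{*}{*},\ {*}1{*}$ | 36 | 0.45 |
| $011,\ 100$ | 11 | 0.55 |
| The other six complete records | 2 | 0.10 |

*Table 1. An observed-data law whose MAR explanations are all fine-tuned.*

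The argument parallels the result that causal explanations of Bell-inequality violations require fine-tuning [14]. Inequalities of the form (3), including the pentagon, also occur in the study of quantum contextuality [15].

**Corollary 2 (When violations are possible).** *Let $\mathcal C_0$ be a set of incomplete records. Consider the laws $P$ that are positive on all complete records and vanish on incomplete records outside $\mathcal C_0$. All such laws satisfy the conditions of Theorem 3 if and only if $\mathcal C_0$ induces a perfect subgraph of $\Gamma$.*

*Proof.* A graph is perfect if and only if its polytope $\mathrm{STAB}$ contains every nonnegative vector that sums to at most one on each clique [16]. Every clique of $\Gamma$ has a common point, so the restriction of $\pi^*$ to $\mathcal C_0$ is such a vector. If the subgraph is perfect, this restriction is a mixture of disjoint families. Completing each family with complete records gives a mixture of partitions, which equals $\pi^*$ by equation (2).

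If the subgraph is imperfect, take such a vector outside $\mathrm{STAB}$ and shrink it slightly so that it stays outside. Assigning the remaining probability to complete records, under any positive target law, gives a violation. ∎

With two variables, the incomplete records induce a complete bipartite graph together with one vertex joined to all others. This graph is perfect, so a violation needs at least three variables.

### 4.2 A test

Let $\widehat P$ be the empirical law of $N$ independent records. Computing $\Delta(\widehat P)$ requires two convex optimizations, one of which is the usual ignorable likelihood fit. Reject stable correctness if every complete record has been seen and

$$N\Delta(\widehat P)>|\mathcal C|\log(N+1)+\log(1/\alpha).$$

This test has level $\alpha$ for every $N$. Under the null hypothesis, either some complete record is never seen or $P\in\mathcal Q$. In the latter case $\Delta(\widehat P)\le\mathrm{KL}(\widehat P\,\|\,P)$, which exceeds $t$ with probability at most $(N+1)^{|\mathcal C|}e^{-Nt}$ [17, Theorem 11.2.1]. If instead $P$ is positive on complete records and violates (3), it lies outside the compact set $\mathcal Q$. Pinsker's inequality then gives $\liminf\Delta(\widehat P)>0$ almost surely, so the power tends to one.

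## 5. When stable MAR is sequential

A mechanism is *RMM* [4] if it can be carried out by revealing variables one at a time, with $R$ recording those revealed. Each decision to stop, or to reveal a particular variable, may depend only on external randomization and on values already revealed.

Stability alone does not imply RMM. Consider the classical non-sequential partition

$$\{{*}01,\ 1{*}0,\ 01{*},\ 000,\ 111\}.$$

Apply it with probability $\theta\in(2/3,1)$, and otherwise reveal everything. By Theorem 2(2), this is stably MAR for any positive target law. Each variable is missing with probability $\theta$ at some $s$, so an RMM process could reveal it first with probability at most $1-\theta$. Some variable is always revealed, which would require $3(1-\theta)\ge1$.

In this example the data determine which patterns are *possible*. The next assumption lets the data and their causes affect only how *probable* each pattern is. Let $W$ comprise the errors of all nodes other than the indicators. Let $D$ comprise those errors in $W$ whose nodes are not ancestors of $S$, where each node counts as its own ancestor.

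**Assumption 1 (Pattern positivity).** The set $\{r:\Pr(R=r\mid W)>0\}$ is almost surely a function $\mathcal R(D)$ of $D$ alone.

The assumption allows monotone dropout, skip rules among indicators, randomly assigned protocols and latent confounding.

**Theorem 4 (Stable MAR is sequential under positivity).** *Suppose that Assumption 1 holds, that no indicator is an ancestor of $S$, and that $p$ has the same null sets as the product of its marginals. If MAR is stable, then:*

1. *The mechanism $\Pr(R=r\mid S)$ is RMM.*
2. *If also every pattern of the incomplete variables almost surely belongs to $\mathcal R(D)$, and no indicator is an ancestor of another, then $R$ is independent of the incomplete variables given the complete ones.*

Robins and Gill [4] suggested that rejecting RMM should count against an ignorable analysis. Part 1 supplies conditions under which such a rejection rules out stable MAR. Part 2 reaches the conclusion of Mealli and Rubin [18] without their assumption that the indicators are independent given $S$.

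## 6. Discussion

For positive laws on three or more categorical variables, the results give two strict inclusions:

$$\text{RMM}\subsetneq\text{partition mechanisms}\subsetneq\text{MAR mechanisms}.$$

The middle class is exactly what causal models can produce without fine-tuning. This is so whether we require MAR itself or only a correct MAR-assuming analysis. An investigator who proposes structural equations can check them with Theorem 1. An investigator with only categorical data can use Theorem 3 to check whether any suitable equations exist. Passing that check does not establish MAR.

There are three limitations. First, the results concern exact correctness and give no lower bound on bias. The parity of many noisy bits is a nearly fair coin under all moderate perturbations, so a model with many errors can be fine-tuned and yet only slightly sensitive. Second, Definition 2 lets every error distribution vary separately. It is inappropriate for a randomizer whose probabilities are fixed or tied by design. Third, correctness refers to the joint law of all variables in the analysis. A particular marginal or regression coefficient may be recovered under weaker conditions.

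---

# Supplement

## S1. Blocks and stable linear identities

Call a law on a product space *indecomposable* if it is not the product of its marginals on two nonempty complementary sets of coordinates.

**Lemma S1 (Unique factorization).** *Every law $\kappa$ on $\Omega$ is uniquely a product of indecomposable laws over a partition of $\{1,\dots,m\}$.*

*Proof.* Say that $J$ *splits* $\kappa$ if $e_J$ and $e_{J^c}$ are independent under $\kappa$. Splitting sets are closed under complements. If $J$ and $K$ split $\kappa$, then $e_{J\cap K}$ and $e_{J\setminus K}$ are independent, and the pair is independent of $e_{J^c}$. Hence $J\cap K$ splits $\kappa$.

The splitting sets thus form an algebra, and $\kappa$ is the product of its marginals on the atoms. These marginals are indecomposable, since a set splitting one of them would split $\kappa$. In any other such factorization each index set is a union of atoms, and indecomposability makes it a single atom. ∎

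For each $i$, fix refining finite partitions $\mathcal P_i^1,\mathcal P_i^2,\dots$ that generate the Borel sets of $\Omega_i$. For $\delta>0$, let $\mathcal H_\delta$ consist of the perturbations such that, for some $\ell$, every $h_i$ is constant on the cells of $\mathcal P_i^\ell$ and takes rational values in $(e^{-\delta},e^\delta)$. This set is countable. We write $\kappa(f)$ for $\int f\,d\kappa$.

**Lemma S2 (Stable identities hold pathwise).** *Let $\kappa_a$ be finitely many laws on $\Omega$, let $f_a$ be bounded measurable functions, and let $\delta>0$. The following are equivalent:*

- *(a) $\sum_a\kappa_a^h(f_a)=0$ for every $h\in\mathcal H_\delta$.*
- *(b) $\sum_af_a(\omega_a)=0$ almost surely in every block coupling.*
- *(c) $\sum_af_a(\omega_a)=0$ almost surely in the independent block coupling.*
- *(d) $\sum_a\kappa_a^h(f_a)=0$ for every perturbation $h$.*

*Proof.* For a block $B=(J_B,\nu_B)$, write $h_B=\prod_{i\in J_B}h_i$. The implications (b)⇒(c) and (d)⇒(a) are immediate. For (c)⇒(d), reweight the independent draw of each distinct block $B$ by $h_B/\nu_B(h_B)$. Null sets are unchanged, and $\omega_a$ now has law $\kappa_a^h$. Taking expectations gives (d). It remains to prove (a)⇒(b).

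**Step 1: Expand over blocks.** Let $\mathrm{Bl}(a)$ be the set of blocks of $\kappa_a$. Let $A_B$ be the operator that integrates the coordinates $J_B$ against $\nu_B$. The Hoeffding decomposition is the pointwise identity

$$f_a=\sum_{\mathcal B\subseteq\mathrm{Bl}(a)}f_{a,\mathcal B},\qquad f_{a,\mathcal B}:=\prod_{B\in\mathcal B}(\mathrm{id}-A_B)\prod_{B\in\mathrm{Bl}(a)\setminus\mathcal B}A_B\ f_a .$$

For each $\mathcal B$ contained in some $\mathrm{Bl}(a)$, put

$$g_{\mathcal B}:=\sum_{a:\ \mathcal B\subseteq\mathrm{Bl}(a)}f_{a,\mathcal B},\qquad \nu_{\mathcal B}:=\bigotimes_{B\in\mathcal B}\nu_B.$$

The blocks in $\mathcal B$ have disjoint index sets. The function $g_{\mathcal B}$ depends only on their coordinates, and $A_Bg_{\mathcal B}=0$ for each $B\in\mathcal B$. A perturbation acts separately on each block, so (a) reads

$$\sum_{\mathcal B}\frac{N_{\mathcal B}}{\prod_{B\in\mathcal B}Z_B}=0,\qquad N_{\mathcal B}:=\nu_{\mathcal B}\Big(g_{\mathcal B}\prod_{B\in\mathcal B}h_B\Big),\qquad Z_B:=\nu_B(h_B).\tag{S1}$$

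**Step 2: The denominators are distinct primes.** Two laws that agree on all products of cells at all levels are equal. There are only finitely many blocks and finitely many ways to split each one. Hence, for all large $\ell$, the blocks remain indecomposable and pairwise distinct when discretized to level $\ell$. Fix such an $\ell$.

Let $x_i$ be the vector of values of $h_i$ on the cells of $\mathcal P_i^\ell$. Then $Z_B$ is a polynomial that is homogeneous of degree one in each $x_i$ with $i\in J_B$. It involves no other variables, and it equals $1$ when all variables equal $1$. Likewise, $N_{\mathcal B}$ is zero or homogeneous of degree one in each $x_i$ whose index lies in a block of $\mathcal B$. Equation (S1) holds at the rational points of an open box, so it is an identity of rational functions.

Each $Z_B$ is irreducible in $\mathbb R[x]$. To see this, suppose $Z_B=FG$ with $F$ and $G$ nonconstant. Both factors are homogeneous in each $x_i$, so each $x_i$ with $i\in J_B$ occurs in exactly one of them. Normalize both factors to equal $1$ at the all-ones point. Setting the variables of one factor to $1$ identifies the other with the generating polynomial of a marginal of the discretized $\nu_B$. That law would then be a product of two marginals, a contradiction. The same normalization shows that distinct blocks give non-proportional polynomials.

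**Step 3: Separate the terms.** Take any subfamily of the terms of (S1) that sums to zero, and take any block $B$. Let $T$ be the sum of the terms in the subfamily with $B\in\mathcal B$, and let $T'$ be the sum of the rest. We claim that $T=T'=0$.

Let $M_0$ be the product of $Z_{B'}$ over the blocks with $J_{B'}\cap J_B=\emptyset$. Let $M_1$ be the product over all remaining blocks other than $B$. Any block occurring together with $B$ in some $\mathcal B$ has an index set disjoint from $J_B$. Hence $\Phi:=TZ_BM_0$ is a polynomial, either zero or homogeneous of degree one in each $x_i$ with $i\in J_B$. Also $T'M_0M_1$ is a polynomial, and

$$\Phi M_1=-Z_B\,(T'M_0M_1).$$

By Step 2, the prime $Z_B$ does not divide $M_1$, so it divides $\Phi$. Comparing degrees shows that $\Phi/Z_B=TM_0$ involves no $x_i$ with $i\in J_B$. The same is therefore true of $T$.

Now set those variables to $1$. This makes $Z_B=1$ and leaves the other denominators in $T$ unchanged. It makes every numerator in $T$ vanish, because $A_Bg_{\mathcal B}=0$. Thus $T=0$, and hence $T'=0$.

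Applying the claim to each block in turn separates the terms of (S1) completely. Therefore $N_{\mathcal B}\equiv0$ for every $\mathcal B$.

**Step 4: Conclusion.** The coefficients of $N_{\mathcal B}$ are the $\nu_{\mathcal B}$-integrals of $g_{\mathcal B}$ over products of level-$\ell$ cells. They vanish for all large $\ell$, so $g_{\mathcal B}=0$ almost everywhere under $\nu_{\mathcal B}$. In any block coupling, the $\omega_a$ with $\mathcal B\subseteq\mathrm{Bl}(a)$ have a common value $\xi_{\mathcal B}\sim\nu_{\mathcal B}$ on the coordinates of $\mathcal B$. Consequently

$$\sum_af_a(\omega_a)=\sum_{\mathcal B}g_{\mathcal B}(\xi_{\mathcal B})=0\quad\text{almost surely.}\qquad∎$$

## S2. Theorem 1: Stability criteria

Abbreviate $\kappa_r(s^{(r)})$ to $\kappa_r$, and let $f_r(e):=1\{R(e)=r\}$. Under $\mu^h$, the law of $S$ has the same null sets as $p$. By Bayes' formula, the conditional law of $\epsilon$ given $S^{(r)}=s^{(r)}$ is $\kappa_r^h$. Thus MAR and correctness under $\mu^h$ state, respectively, that for almost every $s$,

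$$\kappa_r^h(f_r)-\kappa_{\mathbf 1}^h(f_r)=0\quad\text{for every }r,\tag{S2}$$

$$\sum_r\kappa_r^h(f_r)-1=0.\tag{S3}$$

For fixed $s$, these identities have the form in Lemma S2, with the constant in (S3) absorbed into one $f_r$.

**Parts 1 and 2.** Suppose one of the properties is stable. For some $\delta>0$, it holds under each $h\in\mathcal H_\delta$. Since $\mathcal H_\delta$ is countable, for almost every $s$ the relevant identity holds for all these $h$ simultaneously. By (a)⇒(b) in Lemma S2, every block coupling of the $\kappa_r$ then satisfies, respectively,

$$f_r(\omega_r)=f_r(\omega_{\mathbf 1})\ \text{ for every }r,\qquad\text{or}\qquad\sum_rf_r(\omega_r)=1,\tag{S4}$$

almost surely. For the independent block coupling, these are the stated criteria. Conversely, by (c)⇒(d), each criterion gives its property under every perturbation.

**Part 3.** We have just shown that a stable property holds under every perturbation. For fixed $s$, the left sides of (S2) and (S3) are continuous in $h$. Taking limits along sequences, outside a countable union of null sets, shows that the set of perturbations with the property is closed.

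If this set has an interior point $h_0$, the property is stable in the SCM with error law $\mu^{h_0}$. It then holds under every perturbation of $\mu^{h_0}$, and hence of $\mu$. For finite $\Omega$, clearing denominators turns (S2) and (S3) into finitely many polynomial equations in the values of $h$. Their solution set is everything or is Lebesgue-null. ∎

## S3. Theorem 2: Normal form

**Step 1: One sampler for all laws.** For each nonempty $J\subseteq\{1,\dots,m\}$, let $\Omega_J=\prod_{i\in J}\Omega_i$. There is a jointly measurable map $G_J(\nu,u)$ that has law $\nu$ when $u$ is uniform on $[0,1]$, for every law $\nu$ on $\Omega_J$. To construct it, embed $\Omega_J$ as a Borel subset of $\mathbb R$ and use the quantile function, replacing any value outside $\Omega_J$ by a fixed point.

Let $U=(U_J)_J$ consist of independent uniform variables, independent of $S$. Define $\Psi(\kappa,U)\in\Omega$ by filling each block $(J,\nu)$ of $\kappa$ with $G_J(\nu,U_J)$. This map is measurable, because each condition $\kappa=\kappa_J\otimes\kappa_{J^c}$ on the marginals of $\kappa$ can be checked on countably many sets.

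The blocks of a single law have different index sets and so use independent uniforms. Hence $\Psi(\kappa,U)\sim\kappa$. Shared blocks receive equal values, so $\Psi$ gives a block coupling of any finite family of laws.

**Step 2: Part 1.** Define

$$I_r(s^{(r)},U):=f_r\big(\Psi(\kappa_r(s^{(r)}),U)\big).$$

This depends on $s$ only through $s^{(r)}$, and its mean over $U$ is $\pi_r(s^{(r)})$. By the second identity in (S4) and Fubini's theorem, $\sum_rI_r(S^{(r)},U)=1$ almost surely. We have thus constructed a partition mechanism.

Under this mechanism, the event $\{R=r,\ S^{(r)}\in A\}$ has probability $\mathbb E[\pi_r(S^{(r)})1\{S^{(r)}\in A\}]$, as in the original SCM. If MAR holds, the conditional laws of $R$ given $S$ agree as well.

**Step 3: Part 2.** Take two independent latent roots. The first has law $p$ and has the $S_j$ as its coordinates, and the second is $U$. Let $R$ be the reported pattern, defined arbitrarily on the exceptional null set. After any perturbation, $S$ and $U$ remain independent and the exceptional set remains null. Hence $\Pr(R=r\mid S=s)$ is the mean of $I_r(s^{(r)},U)$ under the new law of $U$. This depends only on $s^{(r)}$, so MAR holds. ∎

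## S4. Theorem 4: Stable MAR is sequential under positivity

Number the indicators in a topological order, and call their errors $\zeta_1,\dots,\zeta_n$. Substituting the equations of all other nodes gives $R_k=\varphi_k(W,R_{<k},\zeta_k)$. Therefore

$$\Pr(R=r\mid W)=\prod_{k=1}^n\lambda_k(W,r),\qquad\lambda_k(w,r):=\Pr\{\varphi_k(w,r_{<k},\zeta_k)=r_k\}.$$

For a binary string $t$ of length $k$, put $g_t(s,d):=\Pr(R_{\le k}=t\mid S=s,D=d)$.

**Step 1: Couple two individuals.** The vector $S$ is a function of the errors outside $(D,\zeta)$. We may therefore choose $\kappa_{\mathbf 1}(s)$ so that each error in $(D,\zeta)$ is a block by itself, with a law that does not depend on $s$.

Fix $r$. Let $S$ and $S'$ be conditionally independent copies given $S^{(r)}$, and let $U$ be independent of both. Put $\omega=\Psi(\kappa_{\mathbf 1}(S),U)$ and $\omega'=\Psi(\kappa_{\mathbf 1}(S'),U)$. Both have law $\mu$. They share $(D,\zeta)$, which is independent of $(S,S')$ and all their other coordinates jointly. By the first identity in (S4),

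$$1\{R(\omega)=r\}=I_r(S^{(r)},U)=1\{R(\omega')=r\}\quad\text{almost surely.}\tag{S5}$$

**Step 2: Prefixes agree.** Let $t=r_{\le k}$, and consider the event

$$A:=\{r\in\mathcal R(D),\ R_{\le k}(\omega)=t,\ R_{\le k}(\omega')\ne t\}.$$

It does not involve $\zeta_{>k}$. By (S5),

$$0=\Pr\big(A,\ R(\omega)=r\big)=\mathbb E\Big[1_A\prod_{l>k}\lambda_l(W(\omega),r)\Big].$$

By Assumption 1, the product is almost surely positive on $A$, so $\Pr(A)=0$. Exchanging $\omega$ and $\omega'$ shows that the two prefix events agree almost surely when $r\in\mathcal R(D)$. Conditioning on $(S,S',D)$ gives $g_t(S,D)=g_t(S',D)$ on that event. Since $S$ and $S'$ are conditionally independent copies, $g_t(\cdot,d)$ is almost surely a function of $S^{(r)}$, for almost every $d$ with $r\in\mathcal R(d)$.

**Step 3: Intersect.** Fix $d$ outside the finitely many exceptional null sets. Call $t$ *feasible* if it extends to a member of $\mathcal R(d)$. Then $g_t(\cdot,d)$ is almost surely positive for feasible $t$ and zero otherwise. For feasible $t$, let $O(t)$ be the set of variables observed in every member of $\mathcal R(d)$ that extends $t$.

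Suppose a bounded function is almost surely a function of each of two sets of coordinates. It is then almost surely a function of their intersection. This holds under a product law because the corresponding conditional expectations commute, and it holds under $p$ because the null sets are the same. Hence, by Step 2, $g_t(\cdot,d)$ depends only on the variables in $O(t)$.

Consider the transition probability $g_{t1}/g_t=1-g_{t0}/g_t$. If only one of $t0$ and $t1$ is feasible, it is constant. Otherwise $O(t)=O(t0)\cap O(t1)$. The first expression depends only on $O(t1)$ and the second only on $O(t0)$. In either case the transition probability depends only on the variables in $O(t)$.

**Step 4: Conclusion.** Draw $D$, and start from the empty string. At the string $t$, reveal any variables in $O(t)$ not yet revealed. If $t$ has length less than $n$, extend it using the transition probability above. Each decision uses only revealed values and external randomization. The sets $O(t)$ increase along the way and end at $O(r)=\{j:r_j=1\}$. This is an RMM process with the required mechanism, which proves part 1.

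Under the conditions of part 2, any incomplete variable can be numbered last. It then lies in no $O(t)$ with $t$ of length less than $n$. Averaging over $D$ shows that $\Pr(R=r\mid S)$ does not depend on that variable. By the intersection property in Step 3, it depends only on the complete variables. ∎
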